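\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ex}[1]{\langle #1\rangle}

\title{Smallest Restricted Sumsets in Finite Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a set of $m$ vectors in $\F_p^n$, the Erd\H{o}s--Heilbronn problem asks for the least possible number of sums of $h$ distinct elements.
Dias da Silva--Hamidoune answer it when $m\leq p$, and Eliahou--Kervaire answer it for most larger $m$ when $h=2$.
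We give the answer for all $m$ and $n$ whenever $p\geq \max\{5,3h-2\}$.
For any $p\geq 5$ and any $h$, we find it exactly outside an explicit exceptional set, and with an error less than $p$ on that set.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime and let $A\subseteq \F_p^n$.
The \textit{restricted sumset} $h^\wedge A$ is the set of sums of $h$ distinct elements of $A$.
For $h\leq m\leq p^n$, let $\rho_n(m,h)$ be the minimum of $|h^\wedge A|$ over all $A$ with $|A|=m$.
Finding this minimum in a given finite abelian group is a basic open problem of additive combinatorics; see \cite[\S3]{Baj2}.

When $m\leq p$, the theorem of Dias da Silva--Hamidoune \cite{DH}, reproved by Alon--Nathanson--Ruzsa \cite{ANR}, gives $\rho_n(m,h)=\min\{p,\,h(m-h)+1\}$.
For $m>p$ and $h=2$, Eliahou--Kervaire \cite{EK1} determine the minimum except at certain special sizes, where their bounds differ by one.
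They settle the special size $m=p+1$ in \cite{EK2} and treat characteristic $3$ in \cite{EK3}.
As Bajnok observes in \cite[\S1]{Baj1}, this leaves the problem open even for $n=h=2$.
For $h\geq 3$ and $m>p$, we know of no general formula in the literature.

Our main result solves the problem for each $h$ in all but finitely many characteristics.
Identify $\F_p^n$ with the integers $0,\ldots,p^n-1$ through their base $p$ digits, and let $I_m=\{0,\ldots,m-1\}$ be the \textit{initial segment} of size $m$.
For $2\leq h<p$ and $m\geq h$, let $U(m,h)$ be the smallest of the numbers
\[
u_q(m)=q\Big(h\Big\lfloor \frac mq\Big\rfloor-h+1+\min\{h,\ m\bmod q\}\Big),\qquad q=p,p^2,p^3,\ldots,
\]
and of the further number $h(m-h)+1$ in case $m\bmod p\geq h$.

\begin{theorem}[Minimality]\label{thm: main}
Let $h\geq 2$ and $p\geq\max\{5,3h-2\}$. For all $n$ and all $h\leq m\leq p^n$, we have
\[\rho_n(m,h)=|h^\wedge I_m|=U(m,h).\]
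\end{theorem}

The proof begins with an estimate that is obtained by removing the digits of $m$ one at a time.
Since $|h^\wedge A|=|(m-h)^\wedge A|$, it covers every nontrivial number of summands.

\begin{theorem}[Digit bound]\label{thm: digit}
Let $p\geq 5$ and $h\leq m\leq p^n$.
\begin{enumerate}
\item[(a)] If $2\leq h<p$, then
\[\min\{U(m,h),\,h(m-h)+1\}\leq \rho_n(m,h)\leq |h^\wedge I_m|\leq U(m,h),\]
and the two outer terms differ by less than $p$.
\item[(b)] If $p\leq h\leq m/2$, let $q$ be the power of $p$ with $q<m\leq pq$. Then
\[\rho_n(m,h)=q\cdot\min\{p,\ m-q+1\},\]
except possibly when $h=p$ and $m-q\in\{p-1,p\}$. In those two cases $pq-p<\rho_n(m,h)\leq pq$.
\end{enumerate}
\end{theorem}

We call $m$ \textit{exceptional} for $h$ if $U(m,h)>h(m-h)+1$.
For $h=2$ these are the sizes left undecided in \cite{EK1}.
Most of the paper is concerned with them.

\subsubsection*{Background on the methods}

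For unrestricted sums, initial segments are optimal by the work of Bollob\'as--Leader \cite{BL} and Eliahou--Kervaire \cite{EK1}.
Theorem \ref{thm: digit} combines the polynomial method of \cite{ANR}, as used in \cite{EK1} for $h=2$, with Macdonald's description \cite{Mac} of the characters of symmetric groups of degree prime to $p$.

The top coefficient used by the polynomial method never gives more than $h(m-h)+1$.
At an exceptional size we therefore study lower coefficients, as K\'arolyi \cite{Kar} does for the inverse problem with $h=2$.
They show that a counterexample gives rise to a lacunary power series, and a logarithmic derivative in the style of R\'edei \cite{Red} turns this into congruences for its hyperplane sections.
We finish by replacing the sections with initial segments, as in \cite{BL}, and applying Kneser's theorem \cite{Kne}.

\begin{remark}
Theorem \ref{thm: main} is false for $h=p-1$.
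Indeed, the set $A=\F_p^\times\times\{0,1\}$, which is of the type considered in \cite{Baj1}, has $|h^\wedge A|\leq p(p-2)+2$, while $U(2p-2,p-1)=p(p-1)$.
We do not determine the exact minimum at the exceptional sizes with $(p+2)/3<h<p$, nor in the two excluded cases of Theorem \ref{thm: digit}(b).
We also do not treat $p=2,3$.
\end{remark}

\subsubsection*{Outline}
Theorem \ref{thm: digit} is proved in \S\ref{sec: digit}.
The congruences for hyperplane sections occupy \S\ref{sec: sections}, and Theorem \ref{thm: main} is deduced in \S\ref{sec: main}.
In \S\ref{sec: critical}, we apply it to critical numbers.

\section{Proof of Theorem \ref{thm: digit}}\label{sec: digit}

In \S\ref{subsec: U}, we give a recursion for the upper bound $U(m,h)$.
In \S\ref{subsec: beta}, we show that the lower bound from the polynomial method obeys almost the same recursion.
For $m\geq p$, we use the notation
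\begin{equation}\label{eq: top}
m=aq+s,\quad 1\leq a<p,\quad 0\leq s<q,\qquad R=h(a-1)+\min\{h,s\},
\end{equation}
where $q$ is a power of $p$.

\subsection{The function $U(m,h)$}\label{subsec: U}

\begin{lemma}\label{lm: U}
Let $2\leq h<p$. If $h\leq m<p$, then $U(m,h)=\min\{p,\,h(m-h)+1\}$. If $m\geq p$, then
\[
U(m,h)=\begin{cases}
\min\{pq,\ Rq+U(s,h)\}, & s\geq h,\\
\min\{pq,\ Rq+q\}, & s<h.
\end{cases}
\]
Moreover, $|h^\wedge I_m|\leq U(m,h)$.
\end{lemma}
\begin{proof}
The case $m<p$ is clear.
For $m\geq p$, we have $u_{q'}(m)=q'$ if $q'>q$, and $u_{q'}(m)=haq+u_{q'}(s)$ if $q'\leq q$.
Also $h(m-h)=haq+h(s-h)$ and $m\equiv s \pmod p$.
This gives the recursion for $s\geq h$.
If $s<h$, then $u_{q'}(s)=q'(s+1-h)$, and among the $q'\leq q$ this is smallest at $q'=q$.

The set $h^\wedge I_m$ lies in the subspace $I_{pq}$.
The top digits of $h$ distinct elements of $I_m$ add up to an integer between $0$ and $R$.
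When $s\geq h$, the value $R$ arises only if all $h$ top digits equal $a$.
The last assertion follows by induction.
\end{proof}

\begin{example}
Let $p=7$ and $h=3$. For $m=7,8,9,10,11$, the values of $U(m,3)$ are $7,14,21,22,25$, and those of $3(m-3)+1$ are $13,16,19,22,25$.
Among these sizes only $m=9$ is exceptional.
\end{example}

\subsection{The function $\beta(m,h)$}\label{subsec: beta}

Let $\Delta(z)=\prod_{k<l}(z_l-z_k)$ and $X=z_1+\cdots+z_h$.
For integers $b_1,\ldots,b_h\geq 0$ with $N=\sum_k b_k-\binom h2\geq 0$, the coefficient of $\prod_k z_k^{b_k}$ in $\Delta X^N$ is
\begin{equation}\label{eq: frob}
\frac{N!\,\Delta(b_1,\ldots,b_h)}{b_1!\cdots b_h!},
\end{equation}
see \cite{ANR}.
If $b_1<\cdots<b_h$, this is the number of standard tableaux of the partition of $N$ with parts $b_k-k+1$.

\begin{definition}
The set $\{b_1<\cdots<b_h\}$ is \emph{good of degree $N$} if \eqref{eq: frob} is prime to $p$.
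Let $\beta(m,h)-1$ be the largest degree of a good $h$-element subset of $I_m$.
\end{definition}

Thus $\beta(m,h)$ is defined by the partitions inside an $h\times(m-h)$ box.
It is symmetric and nondecreasing in the two sides of the box, and it is at most $h(m-h)+1$.

Embed $\F_p^n$ additively in $K=\overline{\F}_p$.
If $|h^\wedge A|\leq N$, then some monic polynomial $F$ of degree $N$ vanishes on $h^\wedge A$, and $\Delta F(X)$ vanishes on $A^h$.
The Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alon} then shows that no good subset of $I_m$ has degree $N$. Hence
\[\rho_n(m,h)\geq\beta(m,h).\]
In particular, $\beta(m,h)\leq q$ for every power $q\geq m$ of $p$.

Every set of degree less than $p$ is good, so $\beta(m,h)\geq\min\{p,\,h(m-h)+1\}$.
A \textit{$q$-move} replaces an element $b$ of a set by $b+q$, provided that $b+q$ is not in the set.
It adds a rim hook of length $q$ to the partition.
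We use the following form of Macdonald's theorem \cite{Mac}: \textit{if $q$ is a power of $p$, then a good set of degree less than $q$ remains good after fewer than $p$ successive $q$-moves.}

\begin{lemma}[Removing a digit]\label{lm: digit}
Let $h\leq q$, with the notation \eqref{eq: top}.
\begin{enumerate}
\item[(i)] If $R\geq p$ and $h<p$, then $\beta(m,h)\geq pq$.
\item[(ii)] If $R<p$ and $s\geq h$, then $\beta(m,h)\geq Rq+\beta(s,h)$.
\item[(iii)] If $R<p$ and $s<h$, then $\beta(m,h)\geq Rq+\beta(q-s,h-s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from a subset of $I_q$. Each element $b$ admits $a$ successive $q$-moves inside $I_m$ if $b<s$, and $a-1$ otherwise.

For (i), take $\{1,\ldots,h-1,q-1\}$. It has degree $q-1$, and it is good because \eqref{eq: frob} equals $\binom{q-2}{h-1}$.
It admits at least $R-1\geq p-1$ moves.
For (ii), take a good subset of $I_s$ of largest degree.
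For (iii), take a good $(h-s)$-element subset of $I_{q-s}$ of largest degree, shift it by $s$, and adjoin $0,\ldots,s-1$; this does not change the partition.
In both cases the degree is less than $q$, and $R$ moves are available.
\end{proof}

Applying (i) to the size $(p-1)q/p+1$, we obtain
\begin{equation}\label{eq: almost full}
\beta(q-s,h')\geq q\qquad\text{for } q>p,\quad 0\leq s<p,\quad 2\leq h'<p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: digit}]
(a) We show by induction that $\beta(m,h)\geq\min\{U(m,h),\,h(m-h)+1\}$.
We have seen this for $m<p$. In cases (i) and (ii) of Lemma \ref{lm: digit}, it follows from Lemma \ref{lm: U}.
In case (iii), we have
\[\beta(q-s,h-s)\geq\min\{q,\ (h-s)(q-h)+1\}.\]
This is clear if $h-s=1$ or $q=p$, and otherwise it follows from \eqref{eq: almost full}.
Since $Rq+(h-s)(q-h)=h(m-h)$, the induction is complete.

Now let $\delta=U(m,h)-h(m-h)-1$.
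We have $\delta\leq 0$ if $m<p$ and in case (i).
In case (ii), $\delta$ does not change when $m$ is replaced by $s$.
In case (iii),
\begin{equation}\label{eq: delta}
\delta=q-1-(h-s)(q-h).
\end{equation}
This equals $h-1$ if $s=h-1$, and it is at most $2h-1-q$ otherwise. Hence $\delta<p$.

(b) The set $I_m$ gives the upper bounds, because it lies in $I_{pq}$, and when $m-q<p$ its top digits are $m-q$ ones and $q$ zeros.

Suppose first that $m-h>q$. It suffices to show that
\begin{equation}\label{eq: wide}
\beta(q+p+1,p)\geq pq.
\end{equation}
The set $\{0,2,3,\ldots,p\}$ is good of degree $p-1$.
If $q>p$, move the element $2$ by each of $p,p^2,\ldots,q/p$ in turn, $p-1$ times each.
We now have a good set of degree $q-1$.
Adding $q$ to the elements $p,p-1,\ldots,3,0$, in this order, proves \eqref{eq: wide}.

Suppose next that $m-h\leq q$.
In the two excluded cases, (iii) gives $\beta(m,p)\geq\beta(q+p-1,p)\geq pq-p+1$.
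In the other cases $q>p$.
After shrinking the box if $m-q\geq p$, we may assume that $s=m-q<p$ and that both sides are at least $s+2$.
By (iii), it remains to show that $\beta(q-s,h-s)\geq q$.
The corresponding box has sides $h-s$ and $m-h-s$, both at least $2$.
If the shorter side is less than $p$, use \eqref{eq: almost full}.
Otherwise use \eqref{eq: wide} with $q/p$ in place of $q$, noting that the longer side is at least $(q-s)/2>q/p$.
\end{proof}

\begin{lemma}\label{lm: exceptional}
Let $p\geq 2h-1$ and let $m$ be exceptional for $h$.
Then $m=pL+h-1$, where $L\geq 1$ has all its digits less than $p/h$, and $U(m,h)=phL$.
\end{lemma}
\begin{proof}
By the discussion of $\delta$ above, the recursion consists of steps of type (ii), followed by one of type (iii) with $s=h-1$.
Each of these steps has $ha\leq p$, hence $ha<p$, and $\delta=h-1$ by \eqref{eq: delta}.
\end{proof}

\section{Hyperplane sections}\label{sec: sections}

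In this section and the next, $p\geq\max\{5,3h-2\}$ and $m$ is exceptional. We replace \eqref{eq: top} by the notation
\[s=h-1,\qquad m=pL+s,\qquad a=L\bmod p.\]
Thus $p\geq 3s+1$ and $p\geq 2h+1$, and $h$ copies of $L$ add without carries.
\textit{Throughout this section we assume that $a\geq 1$.}

\subsection{Remainders}

Let $P\in K[z]$ be monic of degree $m$, and define $\lambda_b(N)\in K$ by
\[z^N\equiv\sum_{0\leq b<m}\lambda_b(N)z^b \pmod P.\]
Put $\lambda_b(N)=0$ for $b<0$.
We identify an integer $c+pr$, where $0\leq c<p$, with the point $(c,r)\in\mathbb{Z}^2$, and call $c$ its \textit{column} and $r$ its \textit{row}.
The points with $0\leq c<p$ and $r\geq 0$ are called \textit{exponents}.
We abbreviate $(c,L+r)$ to $\ex{c,r}$.

\begin{lemma}[The remainder lemma]\label{lm: remainder}
Let $A\subset K$ satisfy $|A|=m$ and $|h^\wedge A|<phL$, and let $P=\prod_{y\in A}(z-y)$.
If $N\geq m$ and $b=N+(i,-j)$ are exponents with $\lambda_b(N)\neq 0$, then $i<2j$.
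\end{lemma}
\begin{proof}
Suppose not. Since $b<N$, every pair $(i,j)$ that occurs has either $j\geq 1$, or $j=0$ and $i<0$.
Let $w$ be the largest ratio $i/j$ with $j\geq 1$, and let $\gamma=(i,-j)$ attain it with $j$ as small as possible.
Then $2\leq w<p$, so $i\geq 2$ and $j<p/2$.
Put $\wt(c,r)=c+wr$. A carry out of the column lowers the weight. By the choice of $\gamma$,
\begin{equation}\label{eq: weight}
\lambda_b(N)\neq 0\ \Longrightarrow\ \wt b<\wt N,\ \text{ or } b=N,\ \text{ or } N\geq m \text{ and } b=N+t\gamma \text{ with } t\geq 1.
\end{equation}

\medskip\noindent\textit{The coefficients in direction $\gamma$.}
Let $\mathcal{R}$ be the set of exponents $N=(c,r)$ with $N\geq m$, $c+i<p$ and $N+i-pj<m$.
Suppose that $N$ and $N+\varepsilon$ lie in $\mathcal{R}$, where $\varepsilon$ is $(1,0)$ or $(0,1)$. Multiplying the remainder of $z^N$ by $z^\varepsilon$ gives
\[\lambda_{N+\varepsilon+\gamma}(N+\varepsilon)=\sum_b\lambda_b(N)\,\lambda_{N+\varepsilon+\gamma}(b+\varepsilon),\]
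where $b+\varepsilon$ is a sum of integers.
By \eqref{eq: weight}, only $b=N+\gamma$ contributes.
Hence $\lambda_{N+\gamma}(N)$ is constant on each connected piece of $\mathcal{R}$.

If $j\geq 2$, then $\mathcal{R}$ contains all $\ex{c,1}$ with $0\leq c<p-i$, so it is connected. Let $\alpha\neq 0$ be the constant.
If $j=1$, then $\mathcal{R}$ is the union of
\[\{\ex{c,0}: s\leq c<p-i\}\quad\text{and}\quad\{\ex{c,1}: 0\leq c<s-i\}.\]
Let $\alpha$ and $\alpha'$ be the respective constants, taken to be $0$ on an empty piece. They are not both zero.

\medskip\noindent\textit{Standard exponents.}
Order the exponents by weight, breaking ties by row.
Call $T$ \textit{standard} if it is not the leading exponent, in this order, of a nonzero polynomial vanishing on $h^\wedge A$.
The standard monomials are linearly independent on $h^\wedge A$.
So we reach a contradiction once we find $phL$ standard exponents.
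Multiplying polynomials by the variable or by its $p$-th power, we see that if $(c,r)$ is standard, then so is every exponent $(c',r')$ with $c'\leq c$ and $r'\leq r$.

For $\bb=(b_1,\ldots,b_h)\in I_m^h$ and a polynomial $F$ in one variable, let $\Lambda_\bb(F)$ be the coefficient of $\prod_k z_k^{b_k}$ in the remainder of $\Delta F(X)$ modulo $P(z_1),\ldots,P(z_h)$.
It is zero if $F$ vanishes on $h^\wedge A$.
For an exponent $T=(T_0,T_1)$, we have $X^T=X^{T_0}(\sum_k z_k^p)^{T_1}$.
Thus each monomial $\prod_k z_k^{N_k}$ of $\Delta X^T$ has total weight at most $\wt T+\binom h2$.
Equality requires $\sum_k N_k=T+(\binom h2,0)$ in $\mathbb{Z}^2$, and then by \eqref{eq: frob} the coefficient is
\begin{equation}\label{eq: f}
f(N_1,\ldots,N_h)=\frac{T_0!\,\Delta(c_1,\ldots,c_h)}{c_1!\cdots c_h!}\binom{T_1}{r_1,\ldots,r_h},\qquad N_k=(c_k,r_k).
\end{equation}
Put $T_\bb=\sum_k b_k-(\binom h2,0)\in\mathbb{Z}^2$.
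By \eqref{eq: weight}, we have $\Lambda_\bb(X^T)=0$ if $\wt T<\wt T_\bb$, while for $T=T_\bb-t\gamma$,
\begin{equation}\label{eq: pairing}
\Lambda_\bb(X^T)=\sum_{t_1+\cdots+t_h=t}f(b_1-t_1\gamma,\ldots,b_h-t_h\gamma)\prod_k\lambda_{b_k}(b_k-t_k\gamma).
\end{equation}
Here either $t_k=0$, or else $t_k\geq 1$ and $b_k-t_k\gamma$ is an exponent $\geq m$; in the second case we say that $b_k$ \textit{moves}.
Among exponents of equal weight, the order is that of $t$. We therefore have two tests.
\begin{enumerate}
\item[(T0)] If $T_\bb$ is an exponent and $f(\bb)\neq 0$, then $T_\bb$ is standard.
\item[(T1)] If $T_\bb$ has first coordinate at least $p$, and $T=T_\bb-\gamma$ is an exponent with $\Lambda_\bb(X^T)\neq 0$, then $T$ is standard.
\end{enumerate}

\medskip\noindent\textit{Test tuples.}
For $0\leq e<s$, put $J_e=\{0,\ldots,s-1\}\setminus\{e\}$.
Let $\bb=\bb(e;\ex{c,r},\ex{c',r'})$ consist of the entries $\ex{x,0}$ with $x\in J_e$, followed by $\ex{c,r}$ and $\ex{c',r'}$. Then
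\[T_\bb=(c+c'-e-s,\ hL+r+r').\]
When this is an exponent, $f(\bb)$ equals $\theta_e(c,c')\,\mu(r,r')$ times a nonzero constant depending only on $e$ and $T_\bb$, where
\[\theta_e(c,c')=\frac{c'-c}{c!\,c'!}\prod_{x\in J_e}(c-x)(c'-x),\qquad
\mu(r,r')=\binom{hL+r+r'}{L,\ldots,L,L+r,L+r'}.\]
The first factor is nonzero exactly when $c\neq c'$ and $c,c'\notin J_e$.
By Lucas's theorem, the second is nonzero if $r,r'\geq -a$ and $r+r'\leq 0$.

If $e+i\geq s$, then none of the first $s-1$ entries moves in a nonzero term of \eqref{eq: pairing}.
Indeed, the leftmost one that moves would land in a column less than $e$. That column is occupied by an entry that does not move, so \eqref{eq: f} vanishes.

Applying (T0) to $\bb(0;\ex{0,0},\ex{p-1,-1})$ and $\bb(0;\ex{s,-1},\ex{p-1,-1})$, we find that $(p-1-s,hL-1)$ and $(p-1,hL-2)$ are standard.
This gives $phL-s$ standard exponents, and we need $s$ more.
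For example, it is enough that $T^*=(p-1,hL-1)$ be standard.

\medskip\noindent\textit{Case 1: $j\geq 2$ and $i<p-s$.}
Let $e=\max\{0,s-i\}$, and for $r\in\{0,1\}$ take
\[\bb=\bb(e;\ex{s+e+i,\,r-j},\ex{p-1,\,-1-r}).\]
Then $T_\bb=T^*+\gamma$. With $g(r)=\mu(r,-1-r)$, the value $\Lambda_\bb(X^{T^*})$ is a nonzero multiple of
\begin{equation}\label{eq: case1}
\theta_e(s+e,p-1)\,g(r)+\theta_e(s+e+i,p-1-i)\,g(r-j).
\end{equation}
The first $\theta_e$ is nonzero, and so is $g(0)$.
If $j>a$, then the last digits of $L-j$ and $L+j-1$ are $p+a-j$ and $a+j-1$. They produce a carry, so $g(-j)=0$, and \eqref{eq: case1} is nonzero for $r=0$.
If $j\leq a$, then all four values of $g$ are nonzero, and
\[\frac{g(1)}{g(0)}=\frac{a-1}{a+1},\qquad \frac{g(1-j)}{g(-j)}=\frac{a-1+j}{a+1-j}.\]
These ratios differ because $p\nmid 2aj$. So \eqref{eq: case1} is nonzero for some $r$, and $T^*$ is standard by (T1).

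\medskip\noindent\textit{Case 2: $j\geq 2$ and $i\geq p-s$.}
Take $\bb=\bb(0;\ex{i,1-j},\ex{2s,-1})$, so that $T_\bb=(s,hL)+\gamma$.
The last entry cannot move, since $2s<i$.
The only term with $t=1$ is a nonzero multiple of $\theta_0(0,2s)\,\mu(1,-1)\neq 0$.
By (T1), the $s+1$ exponents $(0,hL),\ldots,(s,hL)$ are standard.

\medskip\noindent\textit{Case 3: $j=1$ and $\alpha=0$.}
Then $\alpha'\neq 0$ and $i<s$.
Take $\bb=\bb(0;\ex{s+i,-1},\ex{p-1,-1})$, so that $T_\bb=T^*+\gamma$.
The only term with $t=1$ that can be nonzero moves $\ex{i,0}$ to $\ex{0,1}$.
Its columns are distinct and its rows add without carries. So $T^*$ is standard by (T1).

\medskip\noindent\textit{Case 4: $j=1$, $\alpha\neq 0$, $i\leq p-2s$, and $i$ is even or $s\geq 2$.}
Let $e=s-1$ if $i$ is even, and $e=s-2$ if $i$ is odd.
Take $\bb=\bb(e;\ex{s+e+i,-1},\ex{p-1,-1})$, so that $T_\bb=T^*+\gamma$.
Then $\Lambda_\bb(X^{T^*})$ is a nonzero multiple of
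\begin{equation}\label{eq: case4}
\theta_e(s+e,p-1)+\theta_e(s+e+i,p-1-i).
\end{equation}
For either pair of arguments $(c,c')$, put $x=c-s+1$ and $x'=c'-s+1$.
We have $x+x'=p$ if $e=s-1$, and $x+x'=p-1$ if $e=s-2$. Wilson's theorem gives, respectively,
\[\theta_{s-1}(c,c')=\frac{x'-x}{x!\,x'!}=-2(-1)^x,\qquad
\theta_{s-2}(c,c')=\frac{xx'(x'-x)}{(x+1)!\,(x'+1)!}=(-1)^x(2x+1).\]
Hence \eqref{eq: case4} is $\pm4$ for even $i$ and $\pm2i$ for odd $i$. Again $T^*$ is standard.

\medskip\noindent\textit{Case 5: the remaining case.}
Now $j=1$ and $\alpha\neq 0$, so $s+i<p$. Either $s=1$ and $i$ is odd, or $s\geq 2$ and $i>p-2s$.
In particular $i\geq\max\{3,s\}$.
We show that $(p-2,hL-1)$ and $(0,hL)$ are standard, which supplies the $s$ missing exponents.

The first is already known if $s=1$.
If $s\geq 2$, apply (T1) to $\bb(0;\ex{s+i-1,-1},\ex{p-1,-1})$.
Only the last entry can move, as $\ex{s-1,0}<m$.
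Its term is a nonzero multiple of $\theta_0(s+i-1,p-1-i)$, and this is nonzero because $2i\geq 2p-4s+2>p-s$.

Suppose that $F$ vanishes on $h^\wedge A$ and has leading exponent $(0,hL)$.
Let $F_t$ be its coefficient at $(0,hL)+t\gamma$, with $F_t=0$ if $ti\geq p$.
For $\bb=\bb(s-1;\ex{s-1,0},\ex{s+i,-1})$, the value $\Lambda_\bb(F)$ is a linear combination of $F_0$ and $F_1$, in which the coefficient of $F_0$ is a nonzero multiple of $\theta_{s-1}(s-1,s)\,\mu(0,0)\neq 0$.
Hence $F_1\neq 0$.

Next let $0\leq k\leq i-2$ with $s+i+k<p$, and take
\[\bb=\bb(s-1;\ex{s+i-1-k,-1},\ex{s+i+k,-1}),\qquad T_\bb=(0,hL)+2\gamma.\]
The next to last entry cannot move by $\gamma$.
If either of the last two entries moves by $2\gamma$, it lands in a column of $J_{s-1}$.
So $F_0$ does not contribute, and $\Lambda_\bb(F)=0$ becomes
\begin{equation}\label{eq: case5}
v_1\,\frac{2k+1-i}{(k+1)!}+v_2\,\frac{2k+1}{(i+k+1)!}=0,
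\end{equation}
where $v_t$ is a nonzero multiple of $F_t$, independent of $k$.
The equation for $k=0$ shows that $v_2\neq 0$, hence $2i<p$.
Then $k=1$ is also allowed, and the two equations give $6(1-i)=(3-i)(i+2)$ in $\F_p$, that is, $i(i-7)=0$.
Thus $i=7$ and $p\geq 17$.
But then $k=3$ is allowed, and \eqref{eq: case5} gives $v_2=0$, a contradiction.
\end{proof}

\subsection{Congruences}

For $A\subseteq\F_p^n$ and a linear form $\pi:\F_p^n\to\F_p$, let $c_x=|A\cap\pi^{-1}(x)|$ for $x\in\F_p$.

\begin{lemma}\label{lm: congruence}
Let $A\subseteq\F_p^n$ satisfy $|A|=m$ and $|h^\wedge A|<phL$.
For every $\pi$, there are integers $0\leq\xi<p$, $b_x\geq 0$ and $d_x\geq -1$ such that
\[c_x=\xi+b_x+pd_x,\qquad \sum_x b_x=s,\qquad \sum_x d_x=L-\xi.\]
For some $\pi\neq 0$, the $d_x$ are not all equal.
\end{lemma}
\begin{proof}
For an additive map $\iota:\F_p^n\to K$, let $P=\prod_{y\in A}(z-\iota(y))$.
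The sequence $\lambda_{pL-1}(N)$ satisfies the linear recurrence defined by $P$. Therefore
\[\sum_{N\geq 0}\lambda_{pL-1}(N)z^{-N-1}=\frac QP\]
with $Q$ monic of degree $s$.
If $\iota$ is injective, Lemma \ref{lm: remainder} shows that $\lambda_{pL-1}(pL-1+k)=0$ for $1\leq k\leq p-2$ and for $p+1\leq k\leq 2p-4$.
These are polynomial conditions on $\iota\in K^n$, and the injective maps are Zariski dense.
So they hold for $\iota=\pi$ as well. In that case $P=\prod_x(z-x)^{c_x}$, and at $z=\infty$ we have
\[\frac QP=z^{-pL}\big(1+\xi z^{1-p}+\eta z^{-p}+O(z^{3-2p})\big)\]
for some $\xi,\eta\in\F_p$.
Since $\sum_{x\in\F_p}(z-x)^{-1}=-1/(z^p-z)$, it follows that
\[\frac{Q'}{Q}-\frac{P'}{P}+\xi\sum_{x\in\F_p}\frac1{z-x}=O(z^{2-2p}).\]
The left side has only simple poles, and at most $p+s<2p-2$ of them, so it is zero.
Taking residues, we see that all roots of $Q$ lie in $\F_p$, and that $c_x\equiv\xi+b_x\pmod p$, where $b_x$ is the multiplicity of $x$ in $Q$.
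As $\xi+b_x<2p$, the first assertion follows.

If the $d_x$ are all equal, then $P=(z^p-z)^LQ$, and the coefficient of $z^{m-p+1}$ in $P$ is $-L$.
This coefficient is a homogeneous polynomial of degree $p-1$ in $\pi$.
Since $m>p$, we have $n\geq 2$, so its sum over all $\pi$ is zero.
If it were $-L$ for every $\pi\neq 0$, that sum would be $L$, which is prime to $p$.
\end{proof}

\section{Minimality}\label{sec: main}

We prove Theorem \ref{thm: main} by induction on $m$, simultaneously for all $n$ and all permitted $h$.
By Theorem \ref{thm: digit}(a) and Lemma \ref{lm: exceptional}, we only have to rule out a set $A$ with
\[|A|=m=pL+s\ \text{ exceptional},\qquad |h^\wedge A|<phL.\]
Now $a=0$ is allowed.
We may assume that $A$ affinely spans $\F_p^n$, so that $c_x<m$ for every $\pi\neq 0$.

Write $\oplus$ for digitwise addition modulo $p$.
Let $Y_1,\ldots,Y_k$ be finite nonempty subsets of an $\F_p$-vector space, with sum $Y$.
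By \cite{BL,EK1}, a $\oplus$-sum of initial segments is an initial segment, and $|Y|\geq|I_{|Y_1|}\oplus\cdots\oplus I_{|Y_k|}|$. Hence
\begin{equation}\label{eq: BL}
|Y|>y_1\oplus\cdots\oplus y_k\qquad\text{whenever } 0\leq y_l<|Y_l| \text{ for all } l.
\end{equation}
Kneser's theorem \cite{Kne} states that $|Y|\geq\sum_l|Y_l+H|-(k-1)|H|$, where $H$ is the stabilizer of $Y$.

Fix $\pi\neq 0$.
A \textit{cell} is an element $g=(x,t)$ of the group $\F_p\times(\mathbb{Z}_{\geq0},\oplus)$.
Its \textit{size} $\nu(g)$ is the number of elements of $I_{c_x}$ in the \textit{block} $\{pt,\ldots,pt+p-1\}$.
A sequence of $h$ cells is \textit{admissible} if each $g$ occurs in it $h_g\leq\nu(g)$ times. Its \textit{value} is then
\[\min\Big\{p,\ 1+\sum_g h_g\big(\nu(g)-h_g\big)\Big\}.\]
Let $S_\tau$ be the set of sums of admissible sequences of value at least $\tau$.

\begin{lemma}\label{lm: cells}
We have $|h^\wedge A|\geq\sum_{\tau=1}^p|S_\tau|$. In particular $|S_p|<hL$.
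\end{lemma}
\begin{proof}
We first claim that if $1\leq k<p$ and $k^\wedge I_c$ meets a block, then it contains all earlier blocks.
Write $c=pd+r$ with $0\leq r<p$.
Elements of the blocks $t_1,\ldots,t_k$ have their sum in the block $t_1\oplus\cdots\oplus t_k$, and if some $t_l<d$, such sums fill that block.
The blocks filled in this way are indexed by the sum of $k'=\min\{k-1,r\}$ copies of $I_{d+1}$ and $k-k'$ copies of $I_d$, which is an initial segment.
At most one other block is met, namely through $t_1=\cdots=t_k=d$.
If this happens, then the blocks met are indexed by the sum of $k$ copies of $I_{d+1}$, again an initial segment. The claim follows.

Now let $(y,t)\in S_\tau$ come from an admissible sequence.
Suppose that $k_x\geq 1$ of its cells have first coordinate $x$, and that their second coordinates add up to $t_x$.
The sums of $h_g$ distinct elements of an interval of length $\nu(g)$ form an interval of length $1+h_g(\nu(g)-h_g)$.
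So $k_x^\wedge I_{c_x}$ has at least
\[e_x=\min\Big\{p,\ 1+\sum_{g=(x,*)}h_g\big(\nu(g)-h_g\big)\Big\}\]
elements in the block $t_x$.
By the claim and the induction hypothesis, $|k_x^\wedge(A\cap\pi^{-1}(x))|\geq pt_x+e_x$.
The sum of these sets lies in $h^\wedge A\cap\pi^{-1}(y)$, and by \eqref{eq: BL} it has at least $pt+\tau$ elements.
The numbers $pt+\tau$ are distinct for distinct pairs $(t,\tau)$, so summing over $y$ proves the lemma.
\end{proof}

Let $E$ be the set of cells of size $p$, and call a cell \textit{partial} if $0<\nu(g)<p$.
Each $x$ carries at most one partial cell, of size $r_x=c_x\bmod p$. We write
\[\sum_x r_x=\kappa p+s,\qquad\text{so that}\qquad 0\leq\kappa\leq p-2,\quad |E|=L-\kappa.\]
The next lemma uses a set partition argument familiar from the study of subsequence sums; compare \cite{DGM}.

\begin{lemma}\label{lm: deal}
Suppose that $E\neq\emptyset$ and
\begin{equation}\label{eq: star}
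\sum_x\min\{r_x,s\}\geq h\kappa+s.
\end{equation}
Then there are sets $B_1,\ldots,B_s$, each consisting of $E$ and some partial cells, and integers $\epsilon_k\geq 0$, such that
\[|B_k|\geq L+1+\epsilon_k,\qquad \sum_k\epsilon_k=\kappa,\qquad E+B_1+\cdots+B_s\subseteq S_p.\]
Moreover, $1\leq a\leq\kappa$.
\end{lemma}
\begin{proof}
List each partial cell $\min\{r_x,s\}$ times in succession, and deal the list cyclically into $s$ piles.
No pile receives a cell twice.
The sizes of the piles differ by at most one and total at least $s(\kappa+1)+\kappa$.
Let $B_k$ be the union of $E$ and the $k$-th pile.
Every sequence in $E\times B_1\times\cdots\times B_s$ is admissible, and it has value $p$ because it contains a cell of size $p>h$.

If $a=0$ or $a>\kappa$, then the numbers $L-1-\kappa,\ L+\epsilon_1,\ldots,L+\epsilon_s$ add to $hL-1$ without carries.
By \eqref{eq: BL} we get $|S_p|\geq hL$, contrary to Lemma \ref{lm: cells}.
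\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We derive a contradiction in each of four cases.

\medskip\noindent\textit{Case 1: $a=0$.}
Take any $\pi\neq 0$. Since $L\geq p$, we have $E\neq\emptyset$, so \eqref{eq: star} fails by Lemma \ref{lm: deal}.
Arrange the $r_x$ as $r_1\geq\cdots\geq r_p$. The failure of \eqref{eq: star} means that
\[\sum_k\max\{r_k-s,0\}>\kappa(p-h).\]
Each term is at most $p-h$. Hence $r_{\kappa+1}\geq h$, and in particular $\kappa\geq 1$.

We claim that $r_\kappa>h$.
Otherwise, suppose that $n_1<\kappa$ of the $r_k$ exceed $h$ and that $n_2$ of them equal $h$.
Then $n_1(p-h)+n_2>\kappa(p-h)$ and $n_2\leq p<2(p-h)$.
This forces $n_1=\kappa-1$ and $n_2>p-h$, and therefore $\kappa\leq h$.
But then $\sum_k\min\{r_k,s\}\geq s(\kappa+p-h)\geq h\kappa+s$, because $s(p-h-1)\geq h$. This is \eqref{eq: star}, so the claim holds.

Let $B$ consist of $E$ and the $\kappa+1$ largest partial cells. Then $|B|=L+1$.
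Let $\Sigma$ be the sum of $s$ copies of $B$, and let $W_\tau$ be the set of cells of size at least $\tau$.
Every sequence in $W_\tau\times B^s$ is admissible.
Its value is at least the size of its first cell, unless it consists of $h$ copies of a cell of size $h$.
By the claim, $B$ has at most one such cell, and it matters only for $2\leq\tau\leq h$. Therefore
\[\sum_{\tau=1}^p|S_\tau|\geq\sum_{\tau=1}^p|W_\tau+\Sigma|-s.\]
Since $p\mid L$ and $L-p\leq|W_\tau|-1<L+p$, the number $|W_\tau|-1$ adds to $s$ copies of $L$ without carries.
So \eqref{eq: BL} gives $|W_\tau+\Sigma|\geq|W_\tau|+sL$.
As $\sum_\tau|W_\tau|=m$, Lemma \ref{lm: cells} yields $|h^\wedge A|\geq m+psL-s=phL$, a contradiction.

\medskip
From now on $a\geq 1$.
By Lemma \ref{lm: congruence}, choose $\pi\neq 0$ such that the $d_x$ are not all equal.
Let
\[B=\{(x,t):0\leq t\leq d_x\}.\]
Then $|B|=L-\xi+p$, and all cells of $B$ have size at least $\xi$.
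Put $L_0=L-a$.
For $2\leq k\leq h$ and $k\leq r<p$, repeated use of Lemma \ref{lm: digit}(ii) gives
\begin{equation}\label{eq: B}
|B|\geq L_0+r\ \Longrightarrow\ |k^\wedge B|\geq kL_0+\min\{p,\ k(r-k)+1\}.
\end{equation}

\medskip\noindent\textit{Case 2: $\xi>p/2$.}
All sequences in $B^h$ are admissible.
If $\xi=p-1$, they all have value $p$, and \eqref{eq: BL} gives $|S_p|>hL$.
Otherwise $|B|\geq L+2$, so $|2^\wedge B|>2L$ by \eqref{eq: B}.
Every nonconstant sequence in $B^h$ has value $p$, because
\[h\xi-\sum_g h_g^2\geq \frac{h(p+1)}2-s^2-1=p-1+\frac{(h-2)(p+1-2h)}2\geq p-1.\]
Hence $S_p$ contains the sum of $2^\wedge B$ and $h-2$ copies of $B$, and again $|S_p|>hL$. This contradicts Lemma \ref{lm: cells}.

\medskip
In the remaining cases $\xi<p/2$.
Then $\xi+s<p$, so $r_x=\xi+b_x$, $\kappa=\xi$, and all $d_x\geq 0$.
The set $E=\{(x,t):0\leq t<d_x\}$ is nonempty, since the $d_x$ are not all equal.
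The left side of \eqref{eq: star} equals $s$ if $\xi=0$. Otherwise it is at least $p\min\{\xi,s\}\geq h\xi+s$.
So Lemma \ref{lm: deal} applies, and $\xi\geq a$.

\medskip\noindent\textit{Case 3: $\xi=a$.}
Let $H$ be the stabilizer of $Y=E+B_1+\cdots+B_s$, and recall that $|Y|\leq|S_p|<hL$.
If $H=0$, then Kneser's theorem gives $|Y|\geq hL$.
So $q=|H|$ is a power of $p$ with $q\geq p$.
Put $e=\lfloor L/q\rfloor$. The bound on the digits of $L$ gives $hL<(he+1)q$, hence $|Y|\leq heq$.
On the other hand,
\[|E+H|\geq|E|=L_0\geq eq,\qquad |B_k+H|\geq(e+1)q.\]
By Kneser's theorem, all of these are equalities.
Thus $E=E+H$, and $B_1\setminus E$ lies in one coset of $H$.
The set $B_1\setminus E$ has at least $\kappa+1\geq 2$ cells, with different first coordinates.
So $H$ contains an element with nonzero first coordinate.
Translation by it preserves $E$, and therefore all $d_x$ are equal, a contradiction.

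\medskip\noindent\textit{Case 4: $a<\xi<p/2$.}
Choose integers $0\leq\epsilon_k'\leq\epsilon_k$ with sum $\xi-a$.
The numbers $|E|-1=L_0-1-(\xi-a)$ and $L_0+\epsilon'_1,\ldots,L_0+\epsilon'_s$ add to $hL_0-1$ without carries.
Hence $|S_p|\geq hL_0$ by \eqref{eq: BL}.

A sequence of $h$ distinct cells of $B$ has value at least $\min\{p,1+h(\xi-1)\}\geq ha$. So $h^\wedge B\subseteq S_{ha}$.
We have $|B|=L_0+r$ with $(p+3)/2\leq r<p$, and $h(r-h)\geq p-1$ because $2\leq h\leq(p-1)/2$.
By \eqref{eq: B}, it follows that $|S_{ha}|\geq hL_0+p$. Lemma \ref{lm: cells} now gives
\[|h^\wedge A|\geq ha\,(hL_0+p)+(p-ha)\,hL_0=phL,\]
which is the final contradiction.
\end{proof}

\section{Critical numbers}\label{sec: critical}

The \textit{restricted $h$-critical number} of a finite abelian group $G$ is the least $m$ such that $h^\wedge A=G$ for every $m$-element subset $A$.
See \cite[\S6]{Baj2} for its history, and \cite{GM,HR} for recent sufficient conditions for $h^\wedge A=G$.
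For vector spaces, Theorem \ref{thm: main} gives its exact value.

\begin{corollary}\label{cor: critical}
Let $n,h\geq 2$ and $p\geq\max\{5,3h-2\}$. Write $p-1=hd+r$ with $0\leq r<h$.
The restricted $h$-critical number of $\F_p^n$ is
\[\frac{p^n-1}{h}+h\quad\text{if } r=0,\qquad\qquad (d+1)p^{n-1}+r\quad\text{if } r>0.\]
\end{corollary}
\begin{proof}
We must find the least $m$ with $U(m,h)=p^n$. Use the notation \eqref{eq: top} with $q=p^{n-1}$.
By Lemma \ref{lm: U}, we need $R\geq p-1$.
If $r>0$, this first happens at $a=d+1$ and $s=r$, and there $U(m,h)=p^n$.
If $r=0$, it requires $a\geq d$, and for $a=d$ we have $U(m,h)=p^n$ exactly when $s\geq h$ and $U(s,h)=p^{n-1}$.
The formula follows by induction, starting from the value $d+h$ for $n=1$.
\end{proof}

\end{document}
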